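\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=11pt}}

\title{Graphs that are $(am:bm)$-choosable\\ for All but One Value of $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Rubin and Taylor asked whether $(a:b)$-choosability implies $(am:bm)$-choosability. We show that the answer is negative for every $m\ge2$ whenever $a/b\ge3$, and also whenever $a/b=2+1/k$ for an integer $k\ge2$. For each such pair we construct a graph that is not $(a:b)$-choosable, yet is $(c:d)$-choosable for every other pair with $c/d\ge a/b$. Hence the multipliers $m$ at which a graph fails can form any prescribed finite set, and every rational number $r\ge3$ is a strong fractional choice number.
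\end{abstract}

When vertices are colored by sets drawn from one common palette, a coloring can be scaled up by splitting every color into several. It is natural to expect some form of scaling to survive when each vertex has its own list of colors. Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} discovered that scaling can fail for lists. We prove that, for every ratio of list size to set size from $3$ upwards, choosability at one scale is not implied even by choosability at all the other scales together. We begin with the terminology.

\paragraph{Set coloring.}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. Let $L$ be a \emph{list assignment} for a graph $G$, giving each vertex $v$ a finite set $L(v)$ of colors. An \emph{$(L:b)$-coloring} selects a $b$-subset $\varphi(v)\subseteq L(v)$ for each vertex $v$, so that adjacent vertices receive disjoint sets. If all lists equal $[a]$, we speak of an \emph{$(a:b)$-coloring}. The graph is \emph{$(a:b)$-choosable} if it has an $(L:b)$-coloring whenever all lists have size $a$.

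\paragraph{Questions and results.}
Erd\H{o}s, Rubin and Taylor~\cite{ERT} asked if an $(a:b)$-choosable graph must be $(am:bm)$-choosable for all $m$. For $a<2b$ this is trivial, as the graph has no edges. It is true for $(a,b)=(2,1)$ by Tuza and Voigt~\cite{TV}. It is therefore true for $a=2b$ with $b$ odd, because Gutner and Tarsi~\cite{GT} showed that such graphs are $(2:1)$-choosable. For a fixed graph the conclusion always holds for suitable large $m$, by the work of Alon, Tuza and Voigt~\cite{ATV}.

The first counterexamples, for $b=1$, $m=2$ and $a\ge4$, are those of~\cite{DHS}. Recently Gu and Xu~\cite{GX} and, independently, Hu and Li~\cite{HL} settled the case $b=1$ with counterexamples for all $a\ge3$ and $m\ge2$. Both papers also give examples that remain uncolorable when further colors are added to the lists, a direction we do not pursue. For general $b$, the strongest result we know of needs $a$ to be superexponential in $b$ and to grow with $m$.

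\begin{theorem}[Hu \& Li, 2026]
Let $b\ge1$ and $m\ge2$, and set $\eta=4b+\lceil 4b/(m-1)\rceil$. If $a\ge(6m\eta)^{\eta+3}$, then some $(a:b)$-choosable graph is not $(am:bm)$-choosable.
\end{theorem}

We replace this hypothesis by $a\ge3b$, and we also reach ratios arbitrarily close to $2$. Call a rational number \emph{admissible} if it is at least $3$ or equals $2+1/k$ for an integer $k\ge2$.

\begin{theorem}\label{thm-main}
Let $a$ and $b$ be positive integers such that $a/b$ is admissible. There exists a graph that is not $(a:b)$-choosable, but is $(c:d)$-choosable for every pair of positive integers $(c,d)\ne(a,b)$ with $c/d\ge a/b$.
\end{theorem}

Applying Theorem~\ref{thm-main} to several pairs $(am,bm)$ and taking a disjoint union, we obtain the following answer to the question of Erd\H{o}s, Rubin and Taylor.

\begin{corollary}
Let $a/b$ be admissible and let $M$ be a finite set of positive integers. There exists a graph that is $(am:bm)$-choosable if and only if $m\notin M$. In particular, for every $m\ge2$, some $(a:b)$-choosable graph is not $(am:bm)$-choosable.
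\end{corollary}

A second consequence concerns the \emph{strong fractional choice number} of Zhu~\cite{Zhu}. This is the infimum of the reals $r$ such that the graph is $(c:d)$-choosable whenever $c/d\ge r$. Xu and Zhu~\cite{XZ} proved that it is always rational and conjectured that every rational $p/q\ge2$ occurs. They verified this when $2p/(2q+1)\le\lfloor p/q\rfloor$, which leaves out $11/3$, for example. For the graph of Theorem~\ref{thm-main} the parameter is exactly $a/b$.

\begin{corollary}
Every rational number $r\ge3$ is the strong fractional choice number of a graph.
\end{corollary}

The construction rests on the fact that, for positive integers $d$ and $t$,
\[
\lfloor d/t\rfloor>3\lfloor d/(t+1)\rfloor\quad\text{if and only if}\quad d=t.
\]
We build a graph that evaluates this inequality when it is colored by sets of size $d$. The left side comes from a choice made by the lists, and the right side from a choice made by the coloring. This handles integer ratios, and two further pieces extend the result to the other admissible ratios.

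Encoding a statement with two quantifiers as a choosability problem goes back to the $\Pi_2^p$-completeness proof in~\cite{ERT}. From~\cite{DHS} we borrow the use of triangles to pass on forced colors, and the usual way of making all lists equally long.

\paragraph{Gadgets and lemmas.}
A \emph{gadget} is a graph in which each vertex $v$ has a \emph{weight} $f(v)\in\{1,2,3\}$. A list assignment $L$ is \emph{$t$-standard} if $L(v)\subseteq[3t]$ and $|L(v)|=f(v)t$ for every $v$. Our obstruction will be of this kind.

To treat ratios below $3$, we prove colorability in the more general setting of correspondence coloring~\cite{DP,BKZ}. A \emph{cover} is a list assignment $L$ together with a matching between $L(u)$ and $L(v)$ for each edge $uv$. Matched colors are said to \emph{conflict}. A \emph{$d$-fold coloring} of the cover selects a $d$-subset of every list, with no conflict along any edge. An ordinary list assignment is the cover in which equal colors are matched. A \emph{$d$-cover} of a gadget is a cover with $|L(v)|=f(v)d$ for every $v$.

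Our first piece measures how many colors a vertex takes from a given set. A \emph{sensor} at a vertex $u$ is a new triangle $pqo$ with weights $3,2,3$, together with the edge $up$; see Figure~\ref{fig-gates}. Its \emph{output} is $o$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,thick]
\node[vx,label=below:$u$] (u) at (0,-.3) {2};
\node[vx,label=below:$p$] (p) at (1,-.3) {3};
\node[vx,label=above:$q$] (q) at (1.5,.55) {2};
\node[vx,label=below:$o$] (o) at (2,-.3) {3};
\draw (u)--(p)--(q)--(o)--(p);
\begin{scope}[xshift=4.3cm]
\node[vx,label=left:$w_1$] (a) at (0,.5) {};
\node[vx,label=left:$w_2$] (b) at (0,-.5) {};
\node[vx,label=above:$p_1$] (c) at (1,.5) {3};
\node[vx,label=below:$p_2$] (d) at (1,-.5) {3};
\node[vx,label=right:$o$] (e) at (1.9,0) {3};
\draw (a)--(c)--(e)--(d)--(b) (c)--(d);
\end{scope}
\begin{scope}[xshift=8.8cm]
\node[vx,label=left:$w_1$] (a) at (0,.5) {};
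\node[vx,label=left:$w_2$] (b) at (0,-.5) {};
\node[vx,label=below:$z$] (z) at (1,0) {3};
\node[vx,label=below:$o$] (e) at (2,0) {2};
\draw (a)--(z)--(b) (z)--(e);
\end{scope}
\end{tikzpicture}
\caption{A sensor, a minimum gate and a product gate. The numbers are weights.}\label{fig-gates}
\end{figure}

\begin{lemma}\label{lem-sensor}
Consider a sensor at $u$ and a $d$-cover. There is a set $X\subseteq L(u)$ with $|X|\le d$ that has the following property. For every $d$-subset $S\subseteq L(u)$ there is a set $F\subseteq L(o)$ of size $|S\cap X|$ such that, whenever $T\subseteq L(o)\setminus F$ and $|T|\le d$, the choice $\varphi(u)=S$ extends to a $d$-fold coloring of the sensor with $\varphi(o)\cap T=\varnothing$.
\end{lemma}
\begin{proof}
Choose $d$-sets $Z\subseteq L(p)$ and $Z'\subseteq L(o)$ whose colors conflict with no color of $L(q)$. Let $X$ consist of the colors of $L(u)$ that conflict with a color of $Z$. Given $S$, put $h=|S\cap X|$, and let $Z_0$ consist of the $d-h$ colors of $Z$ that do not conflict with $S$. Let $F$ be a set of $h$ colors of $Z'$ that do not conflict with $Z_0$.

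Now let $T$ be given. At least $d$ colors of $L(p)$ conflict with neither $S$ nor $F$, and they include $Z_0$. Choose $\varphi(p)\supseteq Z_0$ among them. At least $d$ colors of $L(o)\setminus T$ do not conflict with $\varphi(p)$, and they include $F$. Choose $\varphi(o)\supseteq F$ among them. The vertex $q$ loses at most $h$ colors to $p$ and at most $d-h$ to $o$, so it can be colored as well.
\end{proof}

To combine pieces, we equip a gadget with a sequence $w_1,\dots,w_n$ of vertices, called \emph{terminals}, in which repetitions are allowed. Fix a $d$-cover. Integers $h_1,\dots,h_n\in\{0,\dots,d\}$ are \emph{loads} for the terminals if there are sets $F_i\subseteq L(w_i)$ with $|F_i|\le h_i$ such that the following holds.
\begin{itemize}
\item[$(*)$] For all choices of sets $T_i\subseteq L(w_i)\setminus F_i$ with $|T_i|\le d$, the gadget has a $d$-fold coloring $\varphi$ with $\varphi(w_i)\cap T_i=\varnothing$ for every $i\in[n]$.
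\end{itemize}
Informally, a new neighbor of $w_i$ loses only $h_i$ colors. Note that loads remain loads when they are increased, up to $d$.

\begin{lemma}\label{lem-source}
Consider the gadget $N$ consisting of two vertices $u$ and $u'$ of weight $2$, three sensors at $u$ and two sensors at $u'$. Its terminals are the five outputs, in this order. For every $d$-cover and every $y\in\{0,\dots,d\}$, there are loads with $h_1+h_2+h_3\le d$, $h_4=y$ and $h_5=d-y$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_5$ be given by Lemma~\ref{lem-sensor}. Let $S$ consist of $d$ colors of $L(u)$ that lie in the fewest of the sets $X_1,X_2,X_3$. If each color of $S$ lies in at most one of them, then $\sum_{i=1}^3|S\cap X_i|\le d$. Otherwise each of the other $d$ colors lies in at least two, and the same sum is at most $3d-2d=d$.

Next, let $S'$ be a $d$-subset of $L(u')$ containing at least $d-y$ colors outside $X_4$ and at least $y$ colors outside $X_5$. Color $u$ by $S$ and $u'$ by $S'$, and apply Lemma~\ref{lem-sensor} to each sensor.
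\end{proof}

We compute with loads by attaching \emph{gates}. A gate adds new vertices, removes its \emph{inputs} from the sequence of terminals, and appends its \emph{outputs}. There are three kinds.
\begin{itemize}
\item A \emph{constant gate} is a single vertex of weight $1$, which is its output. It has no input.
\item A \emph{minimum gate} with inputs $w_1,w_2$ is a triangle $p_1p_2o$ of vertices of weight $3$, with the edges $w_1p_1$ and $w_2p_2$. The vertex $o$ is appended \emph{twice} as an output.
\item A \emph{product gate} with inputs $w_1,w_2$ is a vertex $z$ of weight $3$ adjacent to $w_1$, to $w_2$ and to a new vertex $o$ of weight $2$. Its only output is $o$.
\end{itemize}
With $d$ understood, write $h\odot h'=(h+h'-d)^+$ for the \L ukasiewicz product on $\{0,\dots,d\}$. It satisfies $h_1\odot\dots\odot h_n=\bigl(d-\sum_i(d-h_i)\bigr)^+$.

\begin{lemma}\label{lem-gates}
Attach a gate to a gadget and fix a $d$-cover of the result. Suppose that the terminals of the original gadget have loads, those of the inputs (if any) being $h_1$ and $h_2$. Then the remaining terminals can keep their loads, while each output gets load $d$ for a constant gate, $\min(h_1,h_2)$ for a minimum gate, and $h_1\odot h_2$ for a product gate.
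\end{lemma}
\begin{proof}
For a constant gate, use the whole list as the set $F$ of the output. For the other gates we keep the old sets $F_i$ and define a set $F\subseteq L(o)$. It suffices to color the new vertices so that $o$ avoids the sets prescribed for it and no conflict with $F_1$ or $F_2$ arises. Indeed, the colors of $L(w_i)$ that conflict with the new neighbor of $w_i$ then form a set $T_i\subseteq L(w_i)\setminus F_i$ of size at most $d$, and $(*)$ completes the coloring.

Consider a minimum gate, where we may assume $h_1\le h_2$. Choose $A_i\subseteq L(p_i)$ of size $3d-h_i$ with no conflict with $F_i$. Let $F$ consist of $h_1$ colors of $L(o)$ that do not conflict with $A_1$, and use it for both outputs. The two prescribed sets miss $F$ and cover at most $2d$ colors, so we can choose $\varphi(o)\supseteq F$ avoiding both. Color $p_2$ from $A_2$. At least $(3d-h_1)-(d-h_1)-d=d$ colors of $A_1$ remain for $p_1$.

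For a product gate, put $h=h_1\odot h_2$. Since $2d-h\le3d-h_1-h_2$, there is a set $A\subseteq L(z)$ of size $2d-h$ with no conflict with $F_1$ or $F_2$. Let $F$ consist of $h$ colors of $L(o)$ that do not conflict with $A$. Choose $\varphi(o)\supseteq F$ avoiding the prescribed set. At least $(2d-h)-(d-h)=d$ colors of $A$ remain for $z$.
\end{proof}

A \emph{term} is an expression formed from variables $x_1,\dots,x_5$ and a symbol $\top$, whose value is $d$, using the binary operations $\min$ and $\odot$. Suppose that some terminals have been given a \emph{type} in $[5]$. The \emph{circuit} of a term is defined recursively.
\begin{itemize}
\item The circuit of $\top$ is a constant gate.
\item The circuit of $x_i$ is a constant gate followed by a product gate, whose inputs are this constant and a terminal of type $i$.
\item The circuit of $\min(\tau_1,\tau_2)$ or $\tau_1\odot\tau_2$ consists of disjoint circuits of $\tau_1$ and $\tau_2$ and the corresponding gate applied to their outputs.
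\end{itemize}
The output of a circuit is one output of its last gate. If all terminals of type $i$ have load $h_i$, then by Lemma~\ref{lem-gates} the load of this output is the value of the term at $(h_1,\dots,h_5)$. The next lemma shows that suitable lists really force that many colors.

\begin{lemma}\label{lem-force}
Let $Y_1,\dots,Y_5\subseteq[3t]$ have size at most $t$. Let $h$ be the value of a term $\tau$ when $d=t$ and $x_i=|Y_i|$, and let $Y$ be any $h$-subset of $[3t]$. The circuit of $\tau$ can be given $t$-standard lists with the following property: in every $t$-fold coloring in which each terminal of type $i$ used by the circuit receives a superset of $Y_i$, the output receives a superset of $Y$.
\end{lemma}
\begin{proof}
We use induction on $\tau$, and may assume $h>0$. All vertices of weight $3$ have list $[3t]$. If $\tau=\top$, give the constant gate the list $Y$. If $\tau=\min(\tau_1,\tau_2)$, force supersets of $Y$ on both inputs. Every color of $[3t]$ is used on the triangle $p_1p_2o$, and the colors of $Y$ can only be used on $o$.

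Let $\tau=\tau_1\odot\tau_2$, where $\tau_j$ has value $h_j$. Choose $R\subseteq[3t]\setminus Y$ of size $2t-h$. The set $[3t]\setminus R$ has $t+h=h_1+h_2$ colors. Split it into sets of sizes $h_1$ and $h_2$ and force these on the two inputs, so that $\varphi(z)\subseteq R$. Give $o$ the list $R\cup Y$. Exactly $t$ colors of this list lie outside $\varphi(z)$, and they include $Y$. Hence $Y\subseteq\varphi(o)$.

If $\tau=x_i$, argue in the same way with $R$ disjoint from $Y\cup Y_i$, which is possible because $3t-2h\ge2t-h$. The constant gate gets the list $[3t]\setminus(R\cup Y_i)$.
\end{proof}

Fix a positive integer $t$, and consider the term
\[
\mu=\min\bigl(x_1,\ \top\odot\underbrace{x_2\odot\dots\odot x_2}_{t-1}\bigr).
\]
We shall test three inequalities, each with a sum of terms on its left side:
\begin{align}
x_1+x_2+x_3&\le d,\label{eq-1}\\
\underbrace{x_4+\dots+x_4}_{t+1}&\le d,\label{eq-2}\\
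\top+(\mu\odot x_5\odot x_5\odot x_5)&\le d.\label{eq-3}
\end{align}
A \emph{checker} consists of disjoint circuits for all these summands and of three \emph{test vertices} of weight $2$, one for each inequality. Each test vertex is adjacent to the outputs of the summands of its inequality.

We define a gadget $H_t$ as follows. Start with the gadget $N$ of Lemma~\ref{lem-source}, and give its $i$th terminal type $i$. To \emph{duplicate} a terminal of type $i$, feed it and a new constant gate into a minimum gate, and give both outputs type $i$. Duplicate until there are enough terminals of every type. Then attach one checker for each pair $(S,S')$ of $t$-subsets of $[2t]$.

\begin{lemma}\label{lem-core}
The gadget $H_t$ has the following properties.
\begin{itemize}
\item[(i)] There is a $t$-standard list assignment $L_0$ such that $H_t$ has no $(L_0:t)$-coloring.
\item[(ii)] If $d\ne t$, then every cover with $|L(v)|\ge f(v)d$ for all $v$ has a $d$-fold coloring.
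\item[(iii)] Every cover with $|L(v)|\ge f(v)t+1$ for all $v$ has a $t$-fold coloring.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (ii) and (iii) together, with $d=t$ in the latter case. Shrink the list of every vertex $v$ other than the test vertices to size $f(v)d$. Take the loads $h_1,\dots,h_5$ of Lemma~\ref{lem-source} for $y=\lfloor d/(t+1)\rfloor$. By Lemma~\ref{lem-gates}, every terminal of type $i$ has load $h_i$, and the load of each summand is its value at $(h_1,\dots,h_5)$.

At this point \eqref{eq-1} and \eqref{eq-2} hold. Since $d-h_2\ge h_1$, we have
\[
\mu\le\min\bigl(h_1,(d-(t-1)h_1)^+\bigr)\le d/t .
\]
The left side of \eqref{eq-3} equals $d+(\mu-3y)^+$. If $d<t$, then $\mu=0$. If $d>t$, then $y\ge1$ and $d\le y(t+1)+t\le3yt$, so $\mu\le3y$. Thus \eqref{eq-3} holds for $d\ne t$. For $d=t$ its left side is at most $d+1$.

In every case, the loads of the neighbors of a test vertex $z$ sum to at most $|L(z)|-d$. We can therefore color each test vertex without conflicts with the sets $F_i$ of its neighbors. By $(*)$, this extends to the rest of $H_t$.

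For (i), let $L_0(u)=L_0(u')=[2t]$, and define the $t$-sets
\[
X_1=\{1\}\cup\{t+2,\dots,2t\},\quad X_2=\{2,\dots,t+1\},\quad X_3=X_5=[2t]\setminus[t],\quad X_4=[t].
\]
In the $i$th sensor, give $q$ the list $[3t]\setminus X_i$. Give the list $X_i$ to each constant gate used to duplicate a terminal of type $i$. Suppose that a coloring has $\varphi(u)=S$ and $\varphi(u')=S'$. Put $Y_i=S\cap X_i$ for $i\le3$ and $Y_i=S'\cap X_i$ for $i\ge4$. Since every triangle uses all of $[3t]$, the output of the $i$th sensor receives a superset of $Y_i$. By induction, so does every terminal of type $i$.

We claim that one of \eqref{eq-1}--\eqref{eq-3} fails for $d=t$ and $x_i=|Y_i|$. A color of $[t]$ lies in exactly one of $X_1,X_2,X_3$, and a color of $[2t]\setminus[t]$ lies in exactly two. Hence \eqref{eq-1} fails unless $S=[t]$, in which case $x_1=1$, $x_2=t-1$ and $\mu=1$. Also, \eqref{eq-2} fails unless $S'=X_5$, in which case $x_5=t$. If $S=[t]$ and $S'=X_5$, then the left side of \eqref{eq-3} is $t+1$. This proves the claim.

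It remains to assign lists to the checker of each pair $(S,S')$. Take an inequality that fails for this pair. For each of its summands, choose a subset of $[2t]$ whose size is the value of the summand, in such a way that these sets together cover more than $t$ colors. Force them on the corresponding outputs by Lemma~\ref{lem-force}, and give the test vertex the list $[2t]$. All remaining lists are arbitrary $t$-standard lists. If $\varphi(u)=S$ and $\varphi(u')=S'$, then fewer than $t$ colors are available at this test vertex. Since every pair $(S,S')$ has its own checker, no $(L_0:t)$-coloring exists.
\end{proof}

\paragraph{Removing surplus colors.}
When $b$ does not divide $a$, every list contains a few more colors than Lemma~\ref{lem-core}(i) allows. We need a piece that takes away exactly this surplus. Fix integers $b$ and $e$ with $0<e<b$, and put $e_d=\lceil ed/b\rceil$, so that $e_d\le d$.

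For $0\le s\le b$, an \emph{$s$-link} is a graph with two non-adjacent vertices $u$ and $w$, its \emph{ends}, that satisfies two conditions.
\begin{itemize}
\item[(L1)] Every $(3b+e:b)$-coloring $\varphi$ has $|\varphi(u)\cap\varphi(w)|\ge s$.
\item[(L2)] For every $d$ and every assignment $L$ of lists of size $3d+e_d$, there is a bijection $\pi\colon L(u)\to L(w)$ such that any $d$-sets $S\subseteq L(u)$ and $T\subseteq L(w)$ with $|\pi(S)\cap T|\ge\lfloor sd/b\rfloor$ extend to an $(L:d)$-coloring.
\end{itemize}
Two isolated vertices form a $0$-link. Our aim is an $e$-link.

Let $K$, $K'$ and $M$ be sets of equal size. Choose bijections $\alpha\colon K\to M$ and $\beta\colon K'\to M$ that fix the elements of $K\cap M$ and $K'\cap M$, respectively. We call $\pi=\beta^{-1}\alpha$ a bijection \emph{through $M$}. For $S\subseteq K$ and $T\subseteq K'$ we have $(S\cup T)\cap M\subseteq\alpha(S)\cup\beta(T)$, and therefore
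\begin{equation}\label{eq-through}
|(S\cup T)\cap M|\le|\pi(S)\cup T|.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,thick]
\node[vx,label=below:$u$] (u) at (0,0) {};
\node[vx,label=below:$y$] (y) at (1.5,0) {};
\node[vx,label=above:$q$] (q) at (2.4,.6) {};
\node[vx,label=below:$q'$] (r) at (2.4,-.6) {};
\node[vx,label=below:$w$] (w) at (3.3,0) {};
\draw[dashed] (u)--(y);
\draw (y)--(q)--(w)--(r)--(y) (q)--(r);
\begin{scope}[xshift=7.2cm]
\node[vx,label=left:$u$] (u) at (-1.4,0) {};
\node[vx,label=right:$w$] (w) at (1.4,0) {};
\node[vx,label=above:$v$] (v) at (0,1) {};
\node[vx,label={[label distance=-2pt]above right:$q$}] (q) at (0,0) {};
\node[vx,label=below:$v'$] (x) at (0,-1) {};
\node[vx,label=below:$y$] (y) at (2.9,-1) {};
\draw (u)--(v)--(w)--(x)--(u)--(q)--(w) (v)--(q)--(x)--(y);
\draw[dashed] (v) to[out=0,in=90] (y);
\end{scope}
\end{tikzpicture}
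\caption{The graphs of Lemma~\ref{lem-down} (left) and Lemma~\ref{lem-up} (right). A dashed line is an $s$-link.}\label{fig-links}
\end{figure}

\begin{lemma}\label{lem-down}
Let $s\ge e$. Consider the graph obtained from an $s$-link with ends $u$ and $y$ by adding a triangle $qq'w$ and the edges $yq$ and $yq'$; see Figure~\ref{fig-links}. It is an $(s-e)$-link with ends $u$ and $w$.
\end{lemma}
\begin{proof}
In a $(3b+e:b)$-coloring, both $y$ and $w$ avoid the $2b$ colors of $q$ and $q'$. Hence $|\varphi(y)\setminus\varphi(w)|\le e$, and (L1) follows.

For (L2), put $\sigma=\lfloor sd/b\rfloor$. Let $\pi'\colon L(u)\to L(y)$ be the bijection of the $s$-link, let $\rho\colon L(y)\to L(w)$ be a bijection through $L(q)$, and set $\pi=\rho\pi'$. Suppose that
\[
|\pi(S)\cap T|\ge\lfloor(s-e)d/b\rfloor\ge\sigma-e_d.
\]
By exchanging at most $e_d$ colors of $T$, we obtain a $d$-set $T'\subseteq L(w)$ with $|\pi(S)\cap T'|\ge\sigma$. Color $y$ by $\rho^{-1}(T')$ and extend the coloring to the $s$-link. By \eqref{eq-through}, the vertices $y$ and $w$ together use at most $d+e_d$ colors of $L(q)$. So we can color $q'$ and then $q$.
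\end{proof}

The next operation increases $s$. It was suggested by the recursion that produces the triangle-free graphs of Jones~\cite{Jones}, whose independence ratios tend to $1/3$.

\begin{lemma}\label{lem-up}
Let $s\le e$. Consider the graph obtained from an $s$-link with ends $v$ and $y$ by adding a path $vqv'y$ and two vertices $u$ and $w$, each adjacent to $v$, $q$ and $v'$; see Figure~\ref{fig-links}. It is an $(s+b-e)$-link with ends $u$ and $w$.
\end{lemma}
\begin{proof}
In a $(3b+e:b)$-coloring, $v$ shares at least $s$ colors with $y$, and these are not used on $v'$. Thus $v$, $q$ and $v'$ together use at least $2b+s$ colors. At most $b+e-s$ colors remain for $u$ and $w$, which gives (L1).

For (L2), put $\sigma=\lfloor sd/b\rfloor\le e_d$. Choose a set $M$ of size $3d+e_d$ with
\[
L(v)\cap L(v')\subseteq M\subseteq\bigl(L(v)\cap L(v')\bigr)\cup L(q),
\]
and let $\pi\colon L(u)\to L(w)$ be a bijection through $M$. Suppose that
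\[
|\pi(S)\cap T|\ge\lfloor(s+b-e)d/b\rfloor\ge\sigma+d-e_d,
\]
and write $U=S\cup T$. By \eqref{eq-through}, we have $|U\cap M|\le d+e_d-\sigma$.

Let $A=L(v)\setminus U$, $A'=L(v')\setminus U$ and $B=L(q)\setminus U$. Each of these sets has at least $d+e_d$ colors, so the numbers $\lambda=|A|-d-\sigma$ and $\lambda'=|A'|-d$ are non-negative. Both $A\cup B$ and $A'\cup B$ contain $M\setminus U$, which has at least $2d+\sigma$ colors. Moreover,
\[
|A|+|A'|\ge2(3d+e_d)-|U|-|U\cap M|\ge3d+\sigma .
\]
Consequently, each of the four numbers
\begin{equation}\label{eq-four}
|B|,\qquad \lambda+|B\setminus A|,\qquad \lambda'+|B\setminus A'|,\qquad \lambda+\lambda'
\end{equation}
is at least $d$.

Build a set $Q\subseteq B$ greedily, subject to $|Q\cap A|\le\lambda$ and $|Q\cap A'|\le\lambda'$, considering the colors of $A\cap A'$ last. If neither bound is attained at the end, then $Q=B$. If only the first is attained, then $B\setminus A\subseteq Q$ and so $|Q|=\lambda+|B\setminus A|$; the second bound is symmetric. Suppose that both are attained. If $Q$ misses $A\cap A'$, then $|Q|\ge\lambda+\lambda'$. Otherwise no color outside $A\cap A'$ was rejected, and again $|Q|=\lambda+|B\setminus A|$. By \eqref{eq-four}, we have $|Q|\ge d$ in all cases.

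Color $q$ from $Q$ and $v'$ from $A'\setminus Q$. The set $A\setminus Q$ has at least $d+\sigma$ colors, so the bijection of the $s$-link maps at least $\sigma$ of them outside $\varphi(v')$. Choose $\varphi(v)\subseteq A\setminus Q$ containing $\sigma$ such colors, and choose $\varphi(y)\subseteq L(y)\setminus\varphi(v')$ containing their images. The coloring now extends to the $s$-link.
\end{proof}

Starting with the $0$-link, apply Lemma~\ref{lem-down} when $s\ge e$ and Lemma~\ref{lem-up} when $s<e$. Each step keeps $s$ in $\{0,\dots,b-1\}$ and subtracts $e$ modulo $b$. After $b-1$ steps we have an $e$-link.

Let $H_{b,e}$ be obtained from $H_b$ by adding, for each vertex $v$, a new $e$-link with ends $u_v$ and $w_v$, and the edge $vw_v$. We set $f(u_v)=1$ and $f(w_v)=2$, and give weight $3$ to the other new vertices. For $e=0$, let $H_{b,0}=H_b$ and $e_d=0$.

\begin{lemma}\label{lem-surplus}
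Let $0\le e<b$. The gadget $H_{b,e}$ has a list assignment $L_1$ with $|L_1(v)|=f(v)b+e$ for all $v$ and with no $(L_1:b)$-coloring. It has an $(L:d)$-coloring if $d\ne b$ and $|L(v)|\ge f(v)d+e_d$ for all $v$, and also if $d=b$ and $|L(v)|\ge f(v)b+e+1$ for all $v$.
\end{lemma}
\begin{proof}
For $e=0$ this follows from Lemma~\ref{lem-core}, so let $e>0$. Put $E=[3b+e]\setminus[3b]$ and take $L_0$ from Lemma~\ref{lem-core}(i). For $v\in V(H_b)$, set
\[
L_1(v)=L_0(v)\cup E,\qquad L_1(u_v)=[b]\cup E,\qquad L_1(w_v)=[3b+e]\setminus[b].
\]
All other vertices get the list $[3b+e]$. By (L1), an $(L_1:b)$-coloring would use all of $E$ on each $w_v$. It would thus restrict to an $(L_0:b)$-coloring of $H_b$, which does not exist.

Now let $L$ be as in the statement. Shrink the list of each vertex $x$ of a link to size $f(x)d+e_d$. For $v\in V(H_b)$, temporarily pad the lists of $u_v$ and $w_v$ to size $3d+e_d$ and take the bijection $\pi_v$ of (L2). The lists without the padding satisfy
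\[
|\pi_v(L(u_v))\cap L(w_v)|\ge(d+e_d)+(2d+e_d)-(3d+e_d)=e_d.
\]
Let $F_v$ consist of $e_d$ colors of this intersection. By Lemma~\ref{lem-core}(ii) or (iii), $H_b$ has a $d$-fold coloring $\varphi$ from the lists $L(v)\setminus F_v$. Choose $\varphi(w_v)\subseteq L(w_v)\setminus\varphi(v)$ containing $F_v$, and $\varphi(u_v)\subseteq L(u_v)$ containing $\pi_v^{-1}(F_v)$. Since $e_d\ge\lfloor ed/b\rfloor$, the coloring extends to every link.
\end{proof}

\paragraph{The final graphs.}
For ratios at least $3$, it only remains to make the lists equally long, as in~\cite{DHS,HL}.

\begin{proof}[Proof of Theorem~\ref{thm-main} for $a/b\ge3$]
Write $a=kb+e$ with $k\ge3$ and $0\le e<b$, and take $L_1$ from Lemma~\ref{lem-surplus}. Start with independent vertices $r_1,\dots,r_{k-1}$, and give them pairwise disjoint lists of $a$ new colors. For each choice of $b$-subsets $R_1,\dots,R_{k-1}$ of these lists, add a copy of $H_{b,e}$. Join each vertex $v$ of the copy to $r_1,\dots,r_{k-f(v)}$, and give it the list $L_1(v)\cup R_1\cup\dots\cup R_{k-f(v)}$, which has size $a$. Call the resulting graph $G$. Any $b$-fold coloring from these lists would induce an $(L_1:b)$-coloring of the copy indexed by the sets on $r_1,\dots,r_{k-1}$. Hence $G$ is not $(a:b)$-choosable.

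Let $c/d\ge a/b$ and $(c,d)\ne(a,b)$. Then $c\ge kd+e_d$, and $c\ge kb+e+1$ if $d=b$. Given lists of size $c$, color $r_1,\dots,r_{k-1}$ arbitrarily. Every other vertex $v$ keeps at least $c-(k-f(v))d$ colors, so Lemma~\ref{lem-surplus} colors each copy.
\end{proof}

For the ratio $2+1/k$, we simulate $H_t$ by means of the colors that vertices leave unused. Fix $k\ge2$, and call a path $v_0v_1\dots v_{2k-1}$ a \emph{thread}. We need a standard property of such paths.

\begin{lemma}\label{lem-thread}
Let $c=2d+g$ with $g\ge0$. In every $(c:d)$-coloring of a thread, the ends share at most $(k-1)g$ colors. Conversely, for every assignment $L$ of lists of size $c$, there is a bijection $\pi\colon L(v_0)\to L(v_{2k-1})$ such that any $d$-sets $S\subseteq L(v_0)$ and $T\subseteq L(v_{2k-1})$ with $|\pi(S)\cap T|\le(k-1)g$ extend to an $(L:d)$-coloring.
\end{lemma}
\begin{proof}
In a $(c:d)$-coloring we have $|\varphi(v_i)\setminus\varphi(v_{i+2})|\le g$ for each $i$. Thus all but at most $(k-1)g$ colors of $v_0$ appear on $v_{2k-2}$, and hence not on $v_{2k-1}$.

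For the converse, identify consecutive lists by bijections that fix their common colors, and let $\pi$ be the composition. Sets on adjacent vertices that are disjoint after the identification are disjoint before it. So we may assume that all lists are equal and $\pi$ is the identity. Put $\varphi(v_0)=S$. Obtain $\varphi(v_{2i+2})$ from $\varphi(v_{2i})$ by replacing $\min(g,|\varphi(v_{2i})\cap T|)$ of its colors that lie in $T$ by colors outside $\varphi(v_{2i})\cup T$. Then $\varphi(v_{2k-2})$ is disjoint from $T$. The two neighbors of each remaining vertex use at most $d+g$ colors in total, so the coloring can be completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $a/b=2+1/k$]
We have $a=(2k+1)t$ and $b=kt$ for an integer $t$. Replace every edge of $H_t$ by a thread. Add a vertex $r$, and join it to each $v\in V(H_t)$ by one edge and by $k+1-f(v)$ threads. Let $G$ consist of $\binom ab$ copies of this graph that share only $r$.

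We first show that $G$ is not $(a:b)$-choosable. Give $r$ a list of $a$ colors disjoint from $[a]$, and index the copies by the $b$-subsets $R$ of this list. Put $P=[(k+1)t]$, and take $L_0$ from Lemma~\ref{lem-core}(i), noting that $L_0(v)\subseteq P$. In the copy indexed by $R$, give each $v\in V(H_t)$ the list $P\cup R$. Partition $P\setminus L_0(v)$ into $t$-sets, one for each thread from $r$ to $v$. On the thread corresponding to a part $E$, give the neighbor of $r$ the list $\bigl([a]\setminus(P\setminus E)\bigr)\cup R$. All other internal vertices of threads get the list $[a]$. Every list has size $a$.

Suppose that $\varphi$ is a $b$-fold coloring from these lists, and consider the copy indexed by $\varphi(r)$. For $v\in V(H_t)$ we have $\varphi(v)\subseteq P$, so $\psi(v)=P\setminus\varphi(v)$ has size $t$. Each thread carries an $(a:b)$-coloring, if on the thread corresponding to $E$ we regard $r$ as colored by $P\setminus E$. By Lemma~\ref{lem-thread}, the ends of a thread share at most $(k-1)t=|P|-2t$ colors, so their complements in $P$ are disjoint. It follows that $\psi(v)\subseteq L_0(v)$, and that $\psi(u)\cap\psi(v)=\varnothing$ for each edge $uv$ of $H_t$. This contradicts Lemma~\ref{lem-core}(i).

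Now let $c/d\ge a/b$ with $(c,d)\ne(a,b)$, and let $L$ assign lists of size $c$. Put
\[
g=c-2d\ge d/k\qquad\text{and}\qquad y=(d-(k-1)g)^+ .
\]
Then $y\le d/k\le g$ and $d-y\le(k-1)g$. Color $r$ arbitrarily and treat each copy separately. For $v\in V(H_t)$, choose $P(v)\subseteq L(v)\setminus\varphi(r)$ of size $d+y$. We shall find $y$-sets $\psi(v)\subseteq P(v)$ such that $\varphi(v)=P(v)\setminus\psi(v)$ extends to all threads. To this end we define a cover of $H_t$, starting from the lists $P(v)$.

Let $uv$ be an edge of $H_t$, and let $\pi\colon L(u)\to L(v)$ be the bijection of its thread given by Lemma~\ref{lem-thread}. Extend the pairs $(x,\pi(x))$ that lie in $P(u)\times P(v)$ to a perfect matching between $P(u)$ and $P(v)$, and use this matching for the edge $uv$. If $\psi(u)$ and $\psi(v)$ do not conflict, then exactly $(d+y)-2y$ matched pairs avoid both. Hence $|\pi(\varphi(u))\cap\varphi(v)|\le d-y$, and the thread can be colored.

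For a thread from $r$ to $v$, with bijection $\pi\colon L(r)\to L(v)$, choose a $d$-subset $D$ of $P(v)$ containing $\pi(\varphi(r))\cap P(v)$. Delete the $y$ colors of $P(v)\setminus D$ from the list of $v$ in the cover. If $\psi(v)\subseteq D$, then $|\pi(\varphi(r))\cap\varphi(v)|\le d-y$, and this thread can be colored too.

It therefore suffices to find a $y$-fold coloring $\psi$ of the cover. The list of $v$ has size at least
\[
d+y-(k+1-f(v))y=f(v)y+(d-ky)\ge f(v)y .
\]
If $y=0$ there is nothing to do, and if $0<y\ne t$ we apply Lemma~\ref{lem-core}(ii). Finally, let $y=t$. If $d=ky$, then $d=b$ and $(k-1)g=d-y=(k-1)t$, so $(c,d)=(a,b)$, which is excluded. Thus $d-ky\ge1$, and Lemma~\ref{lem-core}(iii) applies.
\end{proof}

\paragraph{Concluding remarks.}
When $a/b$ is an integer, the proof uses no links, and so it colors every cover with lists of size $c$. Thus even correspondence colorability at all other scales does not imply $(a:b)$-choosability.

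Theorem~\ref{thm-main} cannot be extended to $a=2b$. A graph as in the theorem would be $(2d:d)$-choosable for some odd $d$, and hence $(2b:b)$-choosable by~\cite{GT,TV}. We do not decide the question of Erd\H{o}s, Rubin and Taylor when $a=2b$ with $b$ even, nor for the ratios strictly between $2$ and $3$ that are not admissible. The first such pairs are $(4,2)$ and $(8,3)$. For the latter ratios our method stops at Lemma~\ref{lem-up}: the ends of the link have several common neighbors, and with lists of fewer than $3d$ colors each of them imposes its own constraint. It would be interesting to know whether Theorem~\ref{thm-main} holds for all $a>2b$.

\end{document}
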